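# Scattering of vortex pairs in 2D easy-plane ferromagnets at arbitrary impact parameter and polarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the collision of two traveling vortex-antivortex pairs in the collective variable theory, with no symmetry assumption. If the pairs have equal polarities, no two vortices ever come closer than a universal fraction of the smaller incoming size. Every motion is then bounded or splits into two pairs, whose distance grows linearly or as $2\sqrt t$. Pairs of opposite polarities never separate with exchanged partners. Instead, for every energy and nonzero momentum, some of their collisions end in the collapse of three vortices in finite time. The mean cross section for an approach to distance $\varepsilon$ is of order $\varepsilon^{3/2}$. We also solve the coaxial problem for opposite polarities and find a new critical size ratio, $7+4\sqrt3$.

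## I. Introduction

A vortex and an antivortex with the same polarity form a traveling V-A pair, which plays the role of a soliton in an easy-plane ferromagnet [1]. Kovalev, Komineas and Mertens [2] simulated collisions of such pairs and explained them with collective variables [3]. They found partner exchange, passage of one pair through the other, and leapfrogging. Their pairs have a common axis and equal polarities, so their equations reduce to the integrable problem of Love [4].

Neither restriction holds in a gas of pairs. For equal polarities the equations are those of point vortices in a fluid. Eckhardt and Aref [5] reduced them to two degrees of freedom and analyzed the integrable cases. Later work explored general collisions numerically, found chaotic scattering, and derived constraints from the conservation laws [6–8]. To our knowledge, it gives neither a complete list of final motions nor a bound on the closest approach. The latter matters because the number of vortices can change only when cores overlap.

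For mixed polarities the closest work is that of Komineas and Papanicolaou [9]. They solved the scattering of a pair by a single vortex of opposite polarity and found a collapse at one impact parameter. Their solution uses an angular momentum integral that is no longer available once a fourth vortex is present.

This article removes both restrictions of Ref. [2]. All results are proved for the collective variable equations, without assuming integrability. Sec. II gives the equations and states the results. Sec. III describes escape and constructs invariant barriers. Secs. IV and V treat equal and opposite polarities, and Sec. VI concludes.

## II. Vortices and vortex-antivortex pairs

Vortices with positions $z_j\in\mathbb C$, vortex numbers $\kappa_j=\pm1$ and polarities $\lambda_j=\pm1$ obey [3,9]

$$\lambda_j\,\frac{d\bar z_j}{dt}=-i\sum_{l\ne j}\frac{\kappa_l}{z_j-z_l}.\tag{1}$$

These equations are invariant under $z\to Cz$, $t\to|C|^2t$ for complex $C\neq0$. The pair (1,2) has polarity 1 and $\kappa_1=-\kappa_2=1$. The pair (3,4) has polarity $\sigma=\pm1$ and $\kappa_3=-\kappa_4=\sigma$. An isolated pair with $d=z_1-z_2$ or $d=z_3-z_4$ has velocity $-i/\bar d$.

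As in the hydrodynamic reduction [5], we write

$$\begin{aligned}z_1-z_2&=w+q,& z_1-z_4&=w+p,& z_1-z_3&=p+q,\\ z_3-z_4&=w-q,& z_3-z_2&=w-p,& z_2-z_4&=p-q.\end{aligned}$$

The vector $p$ joins the centers of the pairs. The quantity $w$ is conserved, and the total momentum has modulus $4\pi|w|$. With

$$U=q^2-w^2,\qquad V=p^2-w^2,\qquad k=\frac{U}{U-V},$$

Eq. (1) becomes

$$\dot{\bar p}=\frac{2iq}{U}(1-\sigma k),\qquad \dot{\bar q}=\frac{2i\sigma pk}{V}.\tag{2}$$

This system is Hamiltonian for the form $\Omega=\mathrm{Im}(d\bar p\wedge dq)$. The Hamiltonian is $\ln K$, where

$$K=|U|\,|1-k|^{\sigma}.\tag{3}$$

We take $w\ge0$ by a rotation. The maps $(p,q)\to(-p,-q)$ and $(-\bar p,\bar q)$ are symmetries, while $(\bar p,\bar q)$ and $(p,-q)$ reverse time. For $\sigma=1$ the exchange $p\leftrightarrow q$ is also a symmetry.

For large $p$ and bounded $q$,

$$\dot p=v(q)+O(|p|^{-2}),\qquad \dot q=O(|p|^{-3}),\qquad \bar v=2iq/U .$$

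Following Chazy's terminology [10], we call a motion *hyperbolic* if $q\to q_\infty\neq0$ and $p=v(q_\infty)t+p_\infty+o(1)$. For $\sigma=1$ we also allow $p$ and $q$ to be interchanged.

In the variables $q$ and $p-v(q)t$, the vector field and its first derivatives are $O(t^{-2})$. Hence the data $(p_\infty,q_\infty)$ determine exactly one solution, through a canonical map. In particular, hyperbolic escape is an open condition, and $q_\infty$ depends continuously on the orbit.

A *collision* is a solution that is hyperbolic as $t\to-\infty$. Let the incoming sizes be $L_1\le L_2$, let $\alpha=L_2/L_1$, and let $\chi$ be the angle between the incoming velocities. Then

$$K=L_1L_2,\qquad 4w^2=L_1^2+L_2^2+2L_1L_2\cos\chi .$$

At fixed $K$ and $w$, a collision is labeled by a point $q$ of the Cassini curve $|q^2-w^2|=K$ and by the impact parameter $b$ of the relative motion. The invariant flux defined by $\Omega$ is $db\,|dq|$. The relative velocity $v$ can vanish on this curve only at the *threshold*

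$$K=w^2,\qquad\text{that is,}\qquad \alpha+\alpha^{-1}=4-2\cos\chi.\tag{4}$$

Eq. (4) contains both limiting cases of Ref. [2]: $\alpha=3+2\sqrt2$ for head-on collisions and $\alpha=1$ for head-tail collisions.

We call a motion *bounded* if it exists for all later times and the mutual distances have an upper bound. For **equal polarities** we prove the following.

**(a)** There is a universal constant $c>0$ such that, in every collision and at all times, all six distances are at least $cL_1$.

**(b)** Every solution exists for all time. As $t\to\infty$ it is bounded, hyperbolic or parabolic. In a parabolic motion two pairs approach a common velocity and separate as $2\sqrt t$, either along that velocity or perpendicular to it. This happens only at the threshold.

For **opposite polarities** and $w\ne0$, put $L_*=K/(2w)$. Let $\Sigma_\varepsilon(q)$ be the measure of the impact parameters for which some distance reaches $\varepsilon$.

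**(c)** The pairs never separate with exchanged partners. Off the threshold, every solution is bounded, is hyperbolic, or ends at a finite time $T$ in a triple collapse. In a collapse, two vortices with the same $\kappa$ are at distance $r^2/L_*$ from each other and at distance $r$ from the third, to leading order, with

$$r\simeq[3L_*(T-t)]^{1/3}.\tag{5}$$

**(d)** For every $K$ and $w$, some collisions end in collapse. There is a number $f=f(K/w^2)>0$ such that, as $\varepsilon\to0$,

$$f-o(1)\ \le\ \frac{\oint\Sigma_\varepsilon(q)\,|dq|}{16\pi\sqrt{L_*}\;\varepsilon^{3/2}}\ \le\ 1+o(1).\tag{6}$$

**(e)** We have $f\to1$ as $K/w^2\to0$. There is an $\alpha_0$ such that, for every $\alpha\ge\alpha_0$ and every angle $\chi$, some impact parameter leads to collapse.

For both signs of $\sigma$, almost every collision ends hyperbolically.

## III. Escape and invariant barriers

Eq. (3) reads $|1/U-1/V|=1/K$ for $\sigma=1$, and $|U||U-V|=K|V|$ for $\sigma=-1$. A sequence that leaves every compact part of the energy surface therefore has a subsequence of one of three types:

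- **(i)** $p\to\infty$ and $|U|\to K$. For $\sigma=1$ there is also the exchanged version, $q\to\infty$ and $|V|\to K$.
- **(ii)** $U,V\to0$, so that $(p,q)\to(\pm w,\pm w)$. Three vortices coincide, or all four if $w=0$.
- **(iii)** Only for $\sigma=-1$: $p,q\to\infty$ and $|p^2-q^2|\to K$.

Indeed, if $U$ and $V$ stay bounded and one of $U$, $V$, $U-V$ tends to zero, Eq. (3) forces all three to do so. If $V\to\infty$ with $U$ bounded, we have (i). If $U\to\infty$, then $|V|\to K$ for $\sigma=1$, while for $\sigma=-1$ the relation $|U/V-1|=K/|U|$ gives (iii).

*Escape.* In the end (i), put $s=|p|^2$. Then $\ddot s=2|v(q)|^2+O(1/s)$. Off the threshold, $\ddot s$ thus has a positive lower bound for all $s$ beyond some $S$. An orbit that reaches $s\ge S$ with $\dot s\ge0$ has $s\ge\text{const}\cdot t^2$ for large $t$. It follows that $\dot q=O(t^{-3})$ and that the orbit is hyperbolic.

*Barriers.* We close off the end (ii) for $\sigma=1$ and the end (iii) for $\sigma=-1$ by invariant tori. The use of KAM theory for tight vortex clusters goes back to Khanin [11]; see also [12]. We need the following result.

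> **Moser's small twist theorem** [13]. Let the annulus map $\theta_1=\theta+\nu[\omega(r)+F]$, $r_1=r+\nu G$ have $0<\nu\le1$ and a smooth $\omega$ with $\omega'\ne0$. Suppose every closed curve around the annulus meets its image. If $F$ and $G$ are small enough in a fixed $C^l$ norm, independently of $\nu$, the map has an invariant curve around the annulus.

Put $A=(p+q)/2$ and $B=(p-q)/2=\sqrt J e^{i\varphi}$. Then $\Omega=2\,dA_x\wedge dA_y-dJ\wedge d\varphi$. Where $\partial K/\partial J\ne0$, the angle $\varphi$ is monotone in time, and solving Eq. (3) for $J(A,\varphi)$ gives

$$\frac{dA}{d\varphi}=\frac i2\nabla J,\qquad \nabla=\partial_x+i\partial_y .\tag{7}$$

We use this in three shells $1\le|a|\le2$, with $R$ small.

Case I has $\sigma=1$ and $w>0$. Take $L_*=K/(2w)$ as the unit of length and let $g=K/(4w^2)$. With $A=w+Ra$ and $B=R^2\hat B$, Eq. (3) is

$$2|\hat B|\,|1+2gRa|=|a^2-R^2\hat B^2|\,\big|(1+gRa)^2-g^2R^4\hat B^2\big| .$$

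Case II has $\sigma=1$, units with $K=1$, and $w\le R^2$. With $A=Ra$ and $B=R^3\hat B$,

$$4|a\hat B|=\big|(a-R^2\hat B)^2-w^2/R^2\big|\,\big|(a+R^2\hat B)^2-w^2/R^2\big| .$$

Case III has $\sigma=-1$. With $A=a/R$ and $B=R\hat B$,

$$4|a\hat B|\,\big|(a-R^2\hat B)^2-R^2w^2\big|=K\big|(a+R^2\hat B)^2-R^2w^2\big| .$$

The implicit function theorem gives $|\hat B|=|a|^2/2$, $|a|^3/4$ and $K/(4|a|)$ respectively. The corrections are $O(R)$ together with their derivatives. They are uniform for bounded $g$ in case I and for $w\le R^2$ in case II. Eq. (7) becomes

$$\frac{da}{d\varphi}=\frac{i\nu}{2}\nabla\big(C|a|^n+O(R)\big),\qquad (\nu,n)=(R^2,4),\ (R^4,6),\ (R^4,-2).$$

The period map has Moser's form with $\omega\propto|a|^{n-2}$ and $F,G=O(R)$. It comes from a single-valued Hamiltonian, so it preserves the area enclosed by a curve and has the intersection property. Each shell therefore contains an invariant torus once $R$ is small.

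These tori separate the energy surface. In case I, Eq. (3) gives $|B|\le C|A-w|^2$ near $(p,q)=(w,w)$, so every path to this point crosses the shell. In case II, the region $R\le\max(|A|,|B|)\le2R$ has $|AB|\le CR^4$, so it consists of the shell and its image under $A\leftrightarrow B$. In case III the same two shells cut off the end (iii), because $|4AB|\to K$ there. The other points $(\pm w,\pm w)$ follow by symmetry.

Since $R$ can be arbitrarily small, each orbit stays out of some neighborhood of these ends. All collisions on a given energy surface stay outside the same tori.

## IV. Collisions of vortex-antivortex pairs: Equal polarities

*Proof of (a).* Fix an $R_0$ for which case II applies. It covers all parameters with $w\le R_0^2\sqrt K$. For the remaining parameters $g<1/(4R_0^4)$, so case I applies with a single radius $R_1$.

Suppose $|U|\le c_1K$ with $c_1\le1/2$. Then Eq. (3) gives $|V|\le2c_1K$. In case I, $p$ and $q$ are therefore within $4c_1L_*$ of $\pm w$. In case II, $|p|^2,|q|^2\le w^2+2c_1K$. For a small universal $c_1$, the point lies inside the barriers in both cases. The same holds with $U$ and $V$ interchanged, so every collision satisfies

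$$|U|,\,|V|\ge c_1K .$$

Let $D=w+\sqrt K$. Then $D\le2L_2$, so $K/D\ge L_1/2$. If $|w\pm q|\le D$, then $|w\mp q|\le3D$, and hence $|w\pm q|\ge c_1K/(3D)$. Otherwise $|w\pm q|>D\ge K/D$. The same bounds hold for $|w\pm p|$.

Finally, let $N=\max(|U|,|V|)\ge c_1K$. We have $|p^2-q^2|=|UV|/K\ge c_1N$ and $|p|,|q|\le w+\sqrt N$. Thus

$$|p\pm q|\ge\frac{c_1N}{2(w+\sqrt N)}\ge\frac{c_1^2K}{2D}.$$

This proves (a) with $c=c_1^2/6$.

*Proof of (b).* The barriers keep every orbit away from (ii). Its velocities are therefore bounded and it exists for all time. An unbounded orbit enters the end (i), and off the threshold it is hyperbolic by Sec. III.

At the threshold we set $K=w=1$, $p=\sqrt s\,e^{i\theta}$ and $\zeta=pq$. In the end (i), Eq. (2) gives $\dot{\bar p}=-2iq\,[1+O(|q|^2+s^{-1})]$ and $\ddot p=-4p^{-3}[1+O(|q|^2+s^{-1})]$. Using also $|U|=1+O(1/s)$ and Eq. (3), we obtain

$$\begin{aligned}\mathrm{Re}(\zeta^2e^{-2i\theta})&=-\cos2\theta+O\big((1+|\zeta|^4)/s\big),\\ \dot s&=4\,\mathrm{Im}\,\zeta+O\big((1+|\zeta|^3)/s\big),\\ s\ddot s&=8W+O\big((1+|\zeta|^2)/s\big),\end{aligned}\tag{8}$$

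where

$$W=|\zeta|^2-\cos4\theta=\big(|\zeta|^2-|\cos2\theta|\big)+\big(1-|\cos2\theta|\big)\big(1+2|\cos2\theta|\big).$$

For $|\zeta|\ge2$ and large $s$ we have $s\ddot s\ge1$. For $|\zeta|\le2$ and $s\to\infty$, the first line of Eq. (8) makes both terms of $W$ nonnegative. They vanish together only if $e^{2i\theta}=\pm1$ and $\zeta=\pm i$, and there $|\dot s|=4$. By compactness, there are $S,m>0$ such that

$$s\ge S,\quad|\dot s|\le3\quad\Longrightarrow\quad\ddot s\ge m/s.\tag{9}$$

An unbounded orbit reaches $s\ge S$ with $\dot s\ge0$. By Eq. (9), $\dot s$ then increases as long as it is below 3. It must reach 3, since otherwise $\int dt/s$ would diverge, and it cannot fall below 3 again. Hence $\dot q=O(t^{-3/2})$ and $q=q_\infty+O(t^{-1/2})$. If $q_\infty\ne0$, the motion is hyperbolic.

If $q_\infty=0$, then $\dot p=O(t^{-1/2})$. So $s$ is of order $t$, and $\zeta$ and $\dot s$ are bounded. Moreover $W\ge-O(1/t)$, so integrating the last line of Eq. (8) gives $\int|W|\,dt/t<\infty$. Since $t\dot W$ is bounded, $W\to0$. It follows that $\dot s\to4$ and $e^{2i\theta}\to\pm1$. Thus $|p|\simeq2\sqrt t$ along the real or the imaginary axis, which proves (b).

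Both directions occur, in the two limiting coaxial solutions of Ref. [2].

## V. Collisions of vortex-antivortex pairs: Opposite polarities

We now take $\sigma=-1$ and scale to $w=1$, so that $L_*=K/2$. Define

$$Z=\frac VU=-i\rho e^{-i\beta},\qquad u=\arg U,\qquad\gamma=\arg q-\arg p,\qquad\delta=\gamma-\beta .$$

Then $k=1/(1-Z)$ and $|U|=K\rho/|1-Z|$. Once the signs of $p$ and $q$ are chosen, $(\rho,\beta,u)$ are coordinates on the energy surface.

Let a prime denote $d/d\tau$, where $d\tau=4|pq|\,dt/|UV|$. Eq. (2) gives $(\ln V)'=e^{-i\delta}(1+\bar k)$ and $(\ln U)'=e^{i\delta}\bar k$, that is,

$$\rho'=\rho\,(\cos\delta-2\sin\delta\,\mathrm{Im}\,k),\qquad\beta'=(1+2\,\mathrm{Re}\,k)\sin\delta,\qquad u'=\mathrm{Im}(e^{i\delta}\bar k).\tag{10}$$

*Collapse.* The four ends (ii) are equivalent, so consider $(p,q)=(1,1)$. It is the torus $\rho=0$, to which Eq. (10) extends analytically, as in McGehee's treatment of triple collision [14]. Near it,

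$$\rho'/\rho=\cos\beta+O(\rho),\qquad\beta'=-3\sin\beta+O(\rho),\qquad u'=-\sin\beta+O(\rho).$$

Consequently, for $\rho\le\rho_0$ with $\rho_0$ small,

$$(\rho\cos\beta)'\ge\rho/2,\qquad(\rho^3\sin\beta)'=O(\rho^4),\qquad(u-\beta/3)'=O(\rho).\tag{11}$$

The torus carries two circles of equilibria. The circle $\beta=0$ has transverse eigenvalues $(1,-3)$, and the circle $\beta=\pi$ has $(-1,3)$. By the stable manifold theorem for normally hyperbolic sets [15], exactly one *ejection orbit* leaves each point $(0,0,u_0)$ into $\rho>0$. It depends continuously on $u_0$ and on $K\ge0$. The time reverses of these orbits are the collapse orbits, which tend to the circle $\beta=\pi$.

Suppose an orbit stays in $\rho\le\rho_0$ for all later $\tau$. The first relation of Eq. (11) gives $\int\rho\,d\tau<\infty$, so $\rho\to0$ and $\cos\beta<0$ throughout. The equation for $\beta$ then forces $\beta\to\pi$. Hence $\rho$ decays exponentially, $u$ converges by Eq. (11), and the orbit is a collapse orbit.

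Near the torus,

$$|z_3-z_4|\simeq|z_2-z_4|\simeq L_*\rho,\qquad|z_2-z_3|\simeq L_*\rho^2,\qquad dt\simeq L_*^2\rho^3d\tau .$$

This gives Eq. (5), with the exponents of the three-vortex solution [9].

To finish (c), note that every orbit avoids the end (iii), and that the velocities are then bounded outside $\rho\le\rho_0/2$. Each crossing of $\rho_0/2\le\rho\le\rho_0$ therefore takes a definite time. A solution with a finite lifetime must eventually stay in $\rho\le\rho_0$, so it collapses. An unbounded global solution enters the end (i), where the partners are the original ones. Off the threshold it is hyperbolic by Sec. III.

*Almost every collision ends hyperbolically.* Here we use the classical capture argument, for either sign of $\sigma$. The threshold is a null set of incoming states. The collapse orbits form surfaces in the three-dimensional energy surface, so they are null too.

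The part of the energy surface with $|p|,|q|\le R$ that is accessible to collisions has finite Liouville volume. For $\sigma=1$ this follows from the barriers. For $\sigma=-1$ the volume element near (ii) is of order $|p-1|^2\,d\arg(p-1)\,d^2q$. The points whose future stays in this part form a forward invariant set of finite volume, so almost all of them have their past there as well. Collisions that end in bounded motion thus form a null set.

*A collapse that comes from infinity.* The local analysis does not show that a collision can reach the torus, since a collapse orbit might be trapped in the past. We now prove that, **for every $K>0$, the ejection orbit with $u_0=0$ is hyperbolic**. Its time reverse is the required collision.

The proof shows that this orbit always satisfies

$$\mathrm{Re}\,p>1,\qquad\mathrm{Im}\,p<0,\qquad0<u<\frac\pi2,\qquad0<\beta<\frac\pi2.\tag{12}$$

We first check Eq. (12) as $\tau\to-\infty$. Eq. (11) gives $u,\beta=O(\rho)$. Hence $\mathrm{Im}\,U$ and $V$ are $O(\rho^2)$, and so is $\gamma$. The equation for $\beta$ can be written as $\beta'=h(\tau)(\gamma-\beta)$ with $h\to3$, so that

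$$\beta(\tau)=\int_{-\infty}^{\tau}h(\tau_1)\,\gamma(\tau_1)\,e^{-\int_{\tau_1}^{\tau}h}\,d\tau_1=O(\rho^2).$$

Next, $u'=\rho+O(\rho^2)$ gives $u=\rho+O(\rho^2)>0$. Thus $\arg V=u-\beta-\pi/2$ lies in $(-\pi/2,0)$, which implies $\mathrm{Re}\,p>1$ and $\mathrm{Im}\,p<0$. It follows that $\gamma>0$, and the integral gives $\beta>0$.

Now assume Eq. (12) for all $\tau<\tau_*$. On this interval $\mathrm{Re}\,q>1$ and $0<\arg q<u/2$. Also, $Z$ lies in the third quadrant, so

$$\arg\bar k,\ \arg(1+\bar k),\ \arg(1-k)\in\Big(0,\frac\pi2\Big),\qquad0<-2\,\mathrm{Im}\,k=\frac{2\rho\cos\beta}{1+2\rho\sin\beta+\rho^2}\le\cos\beta .$$

We show in four steps that the inequalities remain strict at $\tau_*$.

First, Eq. (2) gives

$$\arg\dot p=-\frac\pi2+(u-\arg q)+\arg(1+\bar k),\qquad\arg\dot q=\frac\pi2+\arg\bar k+\arg\Big(p-\frac1p\Big).\tag{13}$$

The number $p-1/p$ lies in the fourth quadrant. Hence $\mathrm{Re}\,\dot p>0$ and $\mathrm{Im}\,\dot q>0$, so $\mathrm{Re}\,p>1$ and $u>0$ persist.

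Second, Eq. (2) also gives

$$\frac{d}{dt}\mathrm{Re}(\bar pq)=\frac{2\,\mathrm{Im}\,U}{|U|^2}-\frac{2\,\mathrm{Im}\,V}{|V|^2}>0.\tag{14}$$

Thus $\mathrm{Re}(\bar pq)>1$, and $0<\gamma<\pi/2$ up to and including $\tau_*$. By Eq. (10), $\beta'$ has the sign of $\gamma-\beta$. So $\beta$ reaches neither $0$ nor $\pi/2$.

Third, $\rho$ increases. We have $-\beta<\delta<\pi/2$. For $\delta\ge0$ the claim is immediate from Eq. (10). For $\delta<0$,

$$\rho'/\rho\ge\cos\delta-\cos\beta\,|\sin\delta|>0 .$$

Fourth, we have $[\ln(1-k)]'=k\,(e^{-i\delta}-2i\bar k\sin\delta)$. Combining this with Eq. (10) yields

$$[u+\arg(1-k)]'=-2|k|^2\sin\delta=-\frac{2\beta'}{3+4\rho\sin\beta+\rho^2}.$$

Consider therefore the function

$$\Psi=u+\arg(1-k)+\int_0^\beta\frac{2\,d\beta_1}{3+4\rho\sin\beta_1+\rho^2}.\tag{15}$$

The terms with $\beta'$ cancel in $\Psi'$, and the integral decreases as $\rho$ grows. Hence $\Psi$ is strictly decreasing. It tends to $\pi/2$ as $\tau\to-\infty$, so $u<\pi/2$ at $\tau_*$. Finally, $\arg V=u-\beta-\pi/2\in(-\pi,0)$ gives $\mathrm{Im}\,p<0$ at $\tau_*$.

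This establishes Eq. (12) along the whole orbit. Since $\rho$ increases, the orbit does not collapse. We have $|U|\le K$, $|q|>1$ and $|1+k|>1$, so $|\dot p|\ge2/K$. Because $\mathrm{Im}\,q$ increases, $u$ has a positive lower bound after any given time. In Eq. (13), $u/2<u-\arg q<\pi/2$ and $\arg(1+\bar k)\le\pi/4$. Hence $\mathrm{Re}\,\dot p$ has a positive lower bound, and $q\to q_\infty\ne0$. The orbit is hyperbolic, even at the threshold.

*The cross section.* Let $\mathcal O$ be the set of $u_0$ whose ejection orbit is hyperbolic, and put $f=|\mathcal O|/2\pi$. This set is open and contains $0$, so $f>0$.

Collisions stay outside the barriers of case III. For small $\varepsilon$, a distance can therefore reach $\varepsilon$ only on the torus $|p-1|=\varepsilon$ near $(1,1)$, or on one of its three images. On this torus, up to relative corrections $O(\rho)$,

$$p-1=\varepsilon\,e^{i(u-\beta-\pi/2)},\qquad q-1=\sqrt{L_*\varepsilon}\;e^{iu}.$$

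The restriction of $\Omega$ is thus

$$\Omega=\sqrt{L_*}\,\varepsilon^{3/2}\,[\cos\beta+O(\rho)]\,du\wedge d\beta.\tag{16}$$

The inward flux is $4\pi\sqrt{L_*}\,\varepsilon^{3/2}[1+o(1)]$. Every collision counted in $\Sigma_\varepsilon$ has a first entry through one of the four tori. This gives the upper bound in Eq. (6).

For the lower bound, take points of the torus with $|\beta|\le\pi/2-\eta$ and with $u_0=u-\beta/3$ in a compact subset of $\mathcal O$. For $\rho_0$ small depending on $\eta$, their orbits have $\rho'\ge\text{const}\cdot\rho$ and increasing $|p-1|$ until $\rho=\rho_0$. Integrating Eq. (11) from the starting value $\rho_\varepsilon$ gives

$$\sin\beta=O(\rho)+O(\rho_\varepsilon^3/\rho^3),\qquad u-\beta/3=u_0+O(\rho).$$

As $\varepsilon\to0$, these orbits therefore converge to the ejection orbits labeled by $u_0$. By openness and compactness, for small $\varepsilon$ they all escape with no further approach to distance $\varepsilon$. Their time reverses are distinct collisions counted in $\Sigma_\varepsilon$. We integrate Eq. (16), exhaust $\mathcal O$, and let $\eta\to0$. This gives the lower bound and completes (d).

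*Very unequal pairs.* Large $\alpha$ means small $K$, uniformly in $\chi$. At $K=0$ we have $\gamma=0$, and the ejection orbits of Eq. (10) are $\beta=0$, $u=u_0+\arctan\rho$, as in Ref. [9].

Fix $\eta>0$ and let $|u_0|\le\pi-\eta$. For large $R$, and then small $K$, the orbit reaches $\rho=R$ with

$$p-1\simeq\tfrac12KR\,e^{iu_0},\qquad U\simeq iKe^{iu_0}.$$

As long as $k$ is small and $U$ has changed by only a small fraction, $\dot p$ points nearly along $e^{iu_0}$. Then $p$ stays in a narrow cone that avoids $-1$. In this cone $|V|\ge c_\eta\,l(1+l)$, where $l=|p-1|\ge KR/3$, so $k=O(1/R)$. By Eq. (2), the total change of $\ln U$ is at most

$$C\int\frac{K|p|}{|V|^2}\,|dp|\le C_\eta\int_{KR/3}^\infty\frac{K\,dl}{l^2}=O(1/R).$$

Both assumptions therefore persist, and the orbit is hyperbolic. Since $\eta$ is arbitrary, $f\to1$.

The final value of $\arg U$ is continuous in $u_0$ and close to $u_0+\pi/2$. It thus takes every value outside a small neighborhood of $-\pi/2$. The symmetry $(p,q)\to(-\bar p,\bar q)$ supplies the missing values from the end $(-1,1)$. The map $(p,q)\to(-p,-q)$ covers the second oval of the Cassini curve. Time reversal now proves (e).

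In this limit $L_*\simeq L_1$ and the Cassini curve has length $4\pi L_1$ to leading order. Eq. (6) then gives the mean cross section

$$\langle\Sigma_\varepsilon\rangle\simeq4\,\varepsilon^{3/2}/\sqrt{L_1},\tag{17}$$

where $\varepsilon\to0$ is taken first.

*Coaxial collisions.* We finally solve the geometry of Ref. [2] for opposite polarities. Here $q$ is real and $p=ix$. The incoming value is $q_0=(\alpha-1)/(\alpha+1)$ for a head-tail collision, and its inverse for a head-on collision. Eq. (3) gives

$$x^2=\frac{q^4-q^2+1-q_0^2}{q_0^2-q^2}.\tag{18}$$

The numerator has real zeros exactly when $q_0^2\ge3/4$, and they satisfy $q^2<q_0^2$. The only equilibria in this plane are $x=0$, $q^2=1/2$. For $\alpha>1$ there are three cases:

- In every head-on collision, and in head-tail collisions with $\alpha>7+4\sqrt3$, the orbit crosses $x=0$ and returns to $q_0$. The pairs pass through each other.
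- In head-tail collisions with $\alpha<7+4\sqrt3$, the orbit runs from $q_0$ to $-q_0$ with $x\ne0$. The pairs bounce and exchange their sizes.
- In head-tail collisions with $\alpha=7+4\sqrt3$, the orbit tends to an equilibrium. The pairs lock into a traveling collinear state with size ratio $3+2\sqrt2$.

Identical pairs of size $L$ with opposite velocities have $w=0$. Then $\mathrm{Re}(\bar pq)$ is conserved, and a nonzero value excludes the end (ii). The value zero is the head-on collision, for which $|x|=q^2/\sqrt{L^2-q^2}$ and $|\dot q|\simeq2L/q^2$ at small $q$. All four vortices collapse, with $|q|^3\simeq6L(T-t)$. For equal polarities the same initial state scatters at right angles [2].

## VI. Conclusions

We have extended the theory of pair collisions to all impact parameters, angles and relative polarities. The polarity decides whether vortex cores can meet. With equal polarities, sufficiently slow pairs never bring two cores together, however irregular the scattering is. With opposite polarities, collisions that do so exist at every energy and momentum. Taking $\varepsilon$ to be the core radius, Eq. (17) gives a contact cross section proportional to the square root of the speed of the smaller pair.

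Three questions remain open. The constants $c$ and $\alpha_0$ have not been evaluated. For opposite polarities exactly at the threshold, we have not classified the unbounded motions. Finally, our results concern Eq. (1). What happens after the cores touch, for example annihilation or polarity switching [16], must be decided with the Landau-Lifshitz equation.
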